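# Dark matter: how opaque can it be?

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the complete leading-order cross section for a photon to be removed by a dark matter (DM) particle $\chi$ with Higgs coupling $y$. Previous studies kept only the loop-induced process $\gamma\chi\to\gamma\chi$. We find that the high-energy cross section is dominated by tree-level absorption, $\gamma\chi\to\chi W^+W^-$, which opens at 161 GeV. For heavy DM and 1 TeV photons it exceeds $2.1\,y^2$ pb, at least 790 times the elastic value. We then treat the Higgs field of the DM to all orders in $y$. In the high-energy limit, a static source of any size and shape obeys $\sigma\le4\alpha y/(m_Wv)$, where $v=246$ GeV. For weak Higgs fields the same inequality holds at every photon energy. If the DM mass is $M=yv$, the optical depth towards the Galactic centre is below $1.2\times10^{-13}$ in both regimes, whatever the value of $M$.

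## 1. Introduction

Dark matter is known from its gravity, and there is no evidence that it dims the light passing through it. It cannot be perfectly transparent, however, if any of its mass comes from the Higgs field. Such a particle distorts the field around it. This shifts the masses of charged particles, and a passing photon responds to the shift.

Acar, Isaacson, Bashkanov and Watts [1] calculated the resulting elastic scattering through $W$ and top loops. Taking $y=M/v$, they found a cross section growing as $M^2$ and inferred $M<5\times10^{19}$ GeV from Fermi-LAT data. Their cross section was later applied to accelerator beams [2]. Stenhouse et al. [3] pointed out that the loop calculation cannot be extrapolated to such couplings, and found the elastic signal unobservable within perturbation theory.

These works leave two gaps. First, the particles in the loop can be produced as a real pair, at one order lower in $\alpha$, as in Bethe–Heitler pair production on a nucleus [4]. Second, they do not determine what happens at large $y$, where the proposed signal lies. Here we calculate the missing channels and derive a bound valid to all orders in $y$.

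Several ingredients have precedents. Our tree amplitudes are crossed forms of radiative Higgs decays [5, 6], and one of their limits is the longitudinal $W$ content of the photon [7]. At high energy the absorption is a form of transition radiation, which has been studied for planar Higgs walls [8, 9]. Dense DM is known to expel the Higgs field [10]. Coupling-independent bounds on cross sections go back to potential scattering [11]. To our knowledge, the absorption cross section of DM and the bounds below are new.

Section 2 gives the cross sections at order $y^2$, Section 3 treats extended and strongly coupled sources, and Section 4 converts both into optical depths. The derivations are in the Appendix. Graviton exchange is not considered.

## 2. Weak Higgs Fields

We take $\chi$ to have no gauge charges and use the gauge-invariant interaction

$$
\mathcal L=-\frac yv\,H^\dagger H\,\bar\chi\chi\;\supset\;-y\,h\,\bar\chi\chi ,\qquad y>0 .\tag{1}
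$$

The vertex of Ref. [1] corresponds to $y=M/v$. We keep $y$ free.

A photon of energy $E$ and momentum $k$ strikes $\chi$ at rest and absorbs a virtual Higgs of momentum $q$, producing a state $X$. Define $Q^2=-q^2$, $s=(k+q)^2$ and $\nu=s+Q^2$. Then

$$
\sigma_X=\frac{y^2}{32\pi^2E^2}\int dQ^2\,ds\;\frac{w(Q^2)\,\Phi_X(s,Q^2)}{(Q^2+m_H^2)^2},\qquad
\nu\le2EQ\left[\sqrt{1+\frac{Q^2}{4M^2}}-\frac{Q}{2M}\right].\tag{2}
$$

Here $\Phi_X$ is the squared amplitude for $\gamma h^*\to X$, averaged over photon polarisations and integrated over the phase space of $X$. The factor $w$ is the spin-averaged squared $h\chi\chi$ vertex divided by $4M^2y^2$. It equals $1+Q^2/4M^2$ for Eq. (1), and 1 for scalar DM. Recoil is treated exactly.

At order $\alpha y^2$ the only final states are $W^+W^-$ and charged fermion pairs. For a pair of mass $m$ and $s\ge4m^2$, let

$$
\beta=\sqrt{1-\frac{4m^2}{s}},\qquad L=\ln\frac{1+\beta}{1-\beta},\qquad D=(s-2m^2)L-\beta s .
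$$

We find

$$
\Phi_W=\frac{2\alpha}{v^2}\left[2\beta s+\left(Q^4+4m_W^2Q^2+12m_W^4\right)\frac{D}{\nu^2}\right],\tag{3}
$$

$$
\Phi_f=\frac{2\alpha N_ce_f^2m_f^2}{v^2}\left[L-2\left(Q^2+4m_f^2\right)\frac{D}{\nu^2}\right],\tag{4}
$$

where $e_f$ is the fermion charge and $N_c$ its number of colours. Equations (2)–(4) give the full leading-order absorption cross section $\sigma_{\rm abs}$. For quarks they apply above the hadronic resonance region.

From now on we take $M\gg E$. The natural unit is

$$
\sigma_0=\frac{\alpha y^2}{4\pi^2v^2}=1.19\,y^2\ {\rm pb}.
$$

Above threshold, with $p=\sqrt{E^2-4m_W^2}$, we have $\sigma_W\ge\sigma_0B(E)$, where

$$
B=\left(1+\frac{4m_W^2-m_H^2}{2E^2}\right)\ln\frac{(E+p)^2+m_H^2}{(E-p)^2+m_H^2}-\frac{4p}{E}+\frac{3m_H^2-4m_W^2}{Em_H}\arctan\frac{2p\,m_H}{m_H^2+4m_W^2}.\tag{5}
$$

At high energy,

$$
\sigma_W=\sigma_0\left[\ln\frac{4E^2}{m_H^2}+\frac16\ln\frac{4E^2}{m_W^2}-\frac{83}{18}+O\!\left(\frac{m_W}{E}\right)\right],\tag{6}
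$$

while the fermion channels fall as $(\ln E)/E$. The elastic cross section, with $W$ and top loop factor $F(Q^2)$, is

$$
\sigma_{\rm el}=\frac{\alpha\,\sigma_0}{64\pi E^2}\int_0^{4E^2}dQ^2\left[\frac{Q^2F(Q^2)}{Q^2+m_H^2}\right]^2<\frac\alpha\pi\,\sigma_0=2.8\,y^2\ {\rm fb}.\tag{7}
$$

Hence $\sigma_W/\sigma_{\rm el}>\pi B/\alpha$. Table 1 lists these bounds.

| $E$ (GeV) | 200 | 300 | 500 | 1000 | 3000 |
|---|---|---|---|---|---|
| $B(E)$ | 0.0224 | 0.237 | 0.787 | 1.84 | 3.83 |
| $\sigma_W/y^2$ (pb) exceeds | 0.026 | 0.28 | 0.93 | 2.1 | 4.5 |
| $\sigma_W/\sigma_{\rm el}$ exceeds | 9 | 100 | 330 | 790 | 1600 |

*Table 1: Lower bounds from Eqs. (5) and (7), for $\alpha=1/137.04$, $v=246.22$ GeV, $m_W=80.37$ GeV, $m_H=125.2$ GeV and $m_t=172.6$ GeV.*

We draw attention to four features.

- The spectral signature is an absorption edge at $E=2m_W$. Hard photons are destroyed rather than deflected, so the transmitted spectrum is reddened.

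- The cross section does not fall at high energy. Because of $t$-channel $W$ exchange, $\sigma(\gamma h\to W^+W^-)$ tends to the constant $2\alpha/v^2=94$ pb.

- Equation (7) differs from the elastic result used in Refs. [1–3] in two ways. Its normalisation is three times smaller, and its loop functions are evaluated at spacelike argument (Section 6.3). They are then real and monotonic, with no on-shell peak.

- The Higgs displacement at distance $1/E$ is of order $yE/4\pi$. The expansion for a point particle therefore requires $yE\lesssim4\pi v$.

## 3. Strong Higgs Fields

To go further, we describe the DM as a static source with a smooth, compactly supported density $\rho(\mathbf x)\ge0$, normalised to $\int\rho=1$. Its size and shape are arbitrary. The Higgs field is $v+h=v\eta(\mathbf x)$, where $\eta\to1$ at infinity and $\eta$ minimises

$$
\mathcal E=U+\frac{yv}{2}\int d^3x\,\rho\,\eta^2,\qquad
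U=v^2\int d^3x\left[\frac12|\nabla\eta|^2+\frac{m_H^2}{8}(1-\eta^2)^2\right].\tag{8}
$$

$U$ is the energy stored in the Higgs field. Comparison with the trial function $\eta=1$ gives $U\le yv/2$. We work to first order in $\alpha$ in this classical background and obtain two bounds.

**Bound I (weak field, any energy).** At second order in $h$, for every profile and every $E$,

$$
\sigma_{\rm abs}(E)\le\frac{3\alpha\,U}{m_Wv^2}.\tag{9}
$$

**Bound II (any field strength, high energy).** For every $y>0$ and every $\rho$, the limit $\sigma_\infty$ of $\sigma_{\rm abs}$ as $E\to\infty$ satisfies

$$
\sigma_\infty\le\frac{4\alpha}{m_Wv^2}\sqrt{2Uyv}\le\frac{4\alpha\,y}{m_Wv}.\tag{10}
$$

Bound II uses the exact $W$ modes of the background. Its proof rests on the fact that no wave can carry more than its total energy across the plane travelling with the photon.

The following points explain the scope of these bounds.

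- The last expression in Eq. (10) also bounds Eq. (9), since $U\le yv/2$. It covers a point particle with $yE\le4\pi v$ as well. Only modes with $Q<2E$ contribute there, and they carry $U<y^2E/2\pi^2\le2yv/\pi$.

- The $y^2$ law cannot continue indefinitely. At high energy the growth is at most linear in $y$.

- Bound II needs no lower limit on $\eta$. It includes sources in whose core the electroweak symmetry is almost restored.

- The limit in Bound II is taken at fixed source. For a source of size $R$, it requires $E$ to be large compared with $m_W$, $m_W^2R$ and the inverse length over which $\ln\eta$ varies.

## 4. Results

The optical depth of a DM column density $\Sigma$ is $\tau=\Sigma\sigma/M$. Ref. [3] quotes $\Sigma\simeq1\times10^{22}$ GeV cm$^{-2}$ for a uniform path to the Galactic centre, and $\Sigma\simeq5\times10^{22}$ GeV cm$^{-2}$ for its NFW analysis region.

At $E=1$ TeV, Table 1 gives

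$$
\tau>2\times10^{-17}\,y^2\left(\frac{\Sigma}{10^{22}\ {\rm GeV\,cm^{-2}}}\right)\left(\frac{1\ {\rm TeV}}{M}\right).\tag{11}
$$

For a given sensitivity to attenuation at this energy, the reach in $y^2/M$ is at least 790 times that of elastic scattering.

One could follow Ref. [1] and insert $y=M/v$ without restriction. A 10% limit on attenuation at 1 TeV would then give $M<3\times10^{17}$ GeV for the smaller column. This is two orders of magnitude below the published limit, but neither number is physical: both violate $yE\lesssim4\pi v$ by more than 14 orders of magnitude.

The bounds of Section 3 replace this extrapolation. In both of their regimes,

$$
\boxed{\;\tau_{\rm abs}\le\frac{4\alpha\,\Sigma}{m_Wv^2}\,\frac{yv}{M}\le1.2\times10^{-13}\left(\frac{\Sigma}{5\times10^{22}\ {\rm GeV\,cm^{-2}}}\right)\frac{yv}{M}\;}\tag{12}
$$

For $y=M/v$ the mass cancels. The result lies eleven orders of magnitude below the resolvable optical depth of $2.6\times10^{-2}$ estimated in Ref. [3].

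The relation $y=M/v$ is not essential. Suppose only that the field energy does not exceed the mass, $U\le M$. Bound I then gives $\tau_{\rm abs}<10^{-13}$ for the larger column, for any $y$. Bound II gives Eq. (12) with $yv/M$ replaced by $\sqrt{2yv/M}$.

## 5. Summary

We have obtained the full leading-order photon absorption cross section of Higgs-coupled DM. Production of $W$ pairs exceeds elastic scattering by more than a factor of 100 at 300 GeV, and by more than 790 at 1 TeV.

We have also bounded the high-energy cross section to all orders in the Higgs coupling, for any source profile. For $y=M/v$ the resulting ceiling on the opacity is independent of the DM mass, so absorption gives no mass limit in the regimes covered.

We have not treated a strongly non-linear core probed below its high-energy limit, nor DM with electroweak gauge charges.

## 6. Appendix

The following notation is used in Sections 6.1 and 6.2.

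- $\epsilon$: real photon polarisation vector, with $\epsilon^2=-1$ and $k\cdot\epsilon=0$.
- $p_1,p_2$: momenta of the produced pair.
- $d_i=2k\cdot p_i$, so that $d_1+d_2=\nu$.
- $j=2\epsilon\cdot p_1/d_1-2\epsilon\cdot p_2/d_2$ and $c=\nu/(d_1d_2)$.
- $f^{\mu\nu}=k^\mu\epsilon^\nu-k^\nu\epsilon^\mu$.

Overall phases of amplitudes are dropped.

### 6.1. Pair amplitudes

The flux factor is $4ME$ and the recoil phase space is $dQ^2ds/(32\pi^2ME)$. Multiplying by $4M^2y^2w$ and the squared Higgs propagator gives Eq. (2). The limit on $\nu$ follows from $q^0=-Q^2/2M$ and $\nu\le2E(q^0+|\mathbf q|)$.

**$W$ pairs.** In unitary gauge there are two diagrams, with the photon attached to either $W$. For an outgoing $W$ of momentum $p_1$ and polarisation $\xi$, the photon vertex is $eV^\rho$, with

$$
V^\rho=2(p_1\cdot\epsilon)\xi^\rho+2(k\cdot\xi)\epsilon^\rho-(\epsilon\cdot\xi)(p_1+k)^\rho .\tag{13}
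$$

The virtual $W$ has momentum $r=p_1-k$, with $r^2-m^2=-d_1$ and $r\cdot V=-m^2\epsilon\cdot\xi$. The numerator of its propagator therefore turns $V^\rho$ into

$$
2(p_1\cdot\epsilon)\xi^\rho+2(k\cdot\xi)\epsilon^\rho-2(\epsilon\cdot\xi)k^\rho .
$$

Attaching the Higgs vertex $2m^2g^{\mu\nu}/v$ and adding the second diagram, which has the opposite charge, gives

$$
\mathcal A_W=\frac{2em^2}{v}\,\xi_{1\mu}K^{\mu\nu}\xi_{2\nu},\qquad K^{\mu\nu}=j\,g^{\mu\nu}+2c\,f^{\mu\nu}.
$$

This vanishes for $\epsilon\to k$, as gauge invariance requires. The contractions needed for the polarisation sum are

$$
K_{\mu\nu}K^{\mu\nu}=4j^2,\qquad (p_1K)^2=m^2j^2-c^2d_1^2,\qquad (Kp_2)^2=m^2j^2-c^2d_2^2,
$$

$$
p_1Kp_2=-\tfrac12\,j\,(Q^2+2m^2).
$$

Summing with $-g^{\mu\nu}+p_i^\mu p_i^\nu/m^2$ for each $W$,

$$
\sum|\mathcal A_W|^2=\frac{e^2}{v^2}\left[(Q^4+4m^2Q^2+12m^4)\,j^2+4m^2\nu^2\left(\frac1{d_1^2}+\frac1{d_2^2}\right)\right].\tag{14}
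$$

**Fermion pairs.** The Dirac equation reduces the two diagrams to

$$
\mathcal A_f=\frac{e\,e_fm}{v}\,\bar u(p_1)\left[j+c\,(\gamma\cdot k)(\gamma\cdot\epsilon)\right]v(p_2).
$$

In the spin sum, the $j^2$, $jc$ and $c^2$ terms are $2(s-4m^2)j^2$, $-2\nu j^2$ and $2\nu^2/(d_1d_2)$. Thus

$$
\sum|\mathcal A_f|^2=\frac{2N_ce^2e_f^2m^2}{v^2}\left[\frac{\nu^2}{d_1d_2}-(Q^2+4m^2)j^2\right].\tag{15}
$$

**Angular integration.** In the pair rest frame, $d_{1,2}=\nu(1\mp\beta\cos\theta)/2$. The photon polarisation sum is

$$
\sum_\epsilon j^2=4\left[\frac{s-2m^2}{d_1d_2}-\frac{m^2}{d_1^2}-\frac{m^2}{d_2^2}\right].
$$

The angular averages are

$$
\left\langle\frac{\nu^2}{d_1d_2}\right\rangle=\frac{2L}\beta,\qquad
\left\langle\frac{\nu^2}{d_i^2}\right\rangle=\frac{s}{m^2},\qquad
\Big\langle\frac12\sum_\epsilon j^2\Big\rangle=\frac{4D}{\beta\nu^2}.
$$

Multiplying by the phase space $\beta/8\pi$ gives Eqs. (3) and (4). Differentiation shows that $dD/ds=L$. Since $D$ vanishes at threshold, $D\ge0$.

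As a check, take $Q^2\gg m^2$ at fixed $x=Q^2/\nu$. Then

$$
\Phi_W\to\frac{4\pi Q^2}{v^2}\cdot\frac\alpha\pi\left[\frac{1-x}{x}+\frac{x(1-x)}2\left(\ln\frac s{m^2}-1\right)\right].
$$

The first factor is the parton-model result for two longitudinal $W$ charges with Higgs vertex $Q^2/v$. The second reproduces the $(1-x)/x$ term and the logarithm of the known $W_L$ distribution in the photon [7].

### 6.2. Integration for heavy DM

For $M\gg E$ we have $w=1$ and $4m^2\le s\le2EQ-Q^2$, so $E-p\le Q\le E+p$.

To obtain Eq. (5), drop $D$ in Eq. (3) and use $\beta s\ge s-4m^2$. Set $P=Q^2+m_H^2$ and $N=2EQ+m_H^2-4m^2$. The $s$ integral gives

$$
\frac{\sigma_W}{\sigma_0}\ge\frac1{4E^2}\int dP\,\frac{(N-P)^2}{P^2}=\frac1{E^2}\int_{E-p}^{E+p}dQ\,\frac{(E-Q)N}{P}.
$$

We integrated the $N^2/P^2$ term by parts and used $N=P$ at both ends. The remaining rational integral is $B(E)$.

At large $E$, the $\beta s$ term has the same limit as $B$, namely $\ln(4E^2/m_H^2)-4$. In the other term, $D\to s[\ln(s/m^2)-1]$. With $\zeta=Q/2E$ and $x=Q^2/\nu$, it contributes

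$$
\int_0^1dx\,\frac{1-x}{x}\int_0^x2\zeta\,d\zeta\left[\ln\frac{4E^2\zeta^2(1-x)}{m^2x}-1\right]=\frac16\ln\frac{4E^2}{m^2}-\frac{11}{18}.
$$

The sum is Eq. (6).

### 6.3. Elastic scattering

The $h\gamma\gamma$ vertex is $(\alpha F/2\pi v)(k\cdot k'\,g^{\mu\nu}-k'^\mu k^\nu)$, with $F=I_W+\frac43I_F$ [12]. The squared tensor, averaged over initial and summed over final polarisations, is $(k\cdot k')^2=Q^4/4$. Therefore

$$
\Phi_\gamma=2\pi\delta(s)\,\frac{\alpha^2F^2Q^4}{16\pi^2v^2},
$$

and Eq. (2) gives the integral in Eq. (7).

The decay formulae are continued by $m_H^2\to-Q^2$. With $z=Q^2/4m^2$ and $a={\rm arcsinh}\sqrt z$,

$$
I_W=2+12\int\frac{(1-2x_1x_2)\,dx_1dx_2}{1+4zx_1x_2}=2-\frac3z+\frac{3(2z+1)a^2}{z^2},
$$

$$
I_F=-4\int\frac{(1-4x_1x_2)\,dx_1dx_2}{1+4zx_1x_2}=\frac2z\left[1-\frac{(1+z)a^2}{z}\right].
$$

The integrals run over $x_i\ge0$, $x_1+x_2\le1$. Thus $I_W$ decreases from 7 to 2, $I_F$ increases from $-4/3$ to 0, and $F>0$. Some values are:

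| $Q$ (GeV) | 0 | 125 | 250 | 400 | 1000 | $\infty$ |
|---|---|---|---|---|---|---|
| $I_W$ | 7 | 6.31 | 5.25 | 4.34 | 2.93 | 2 |
| $\frac43I_F$ | −1.78 | −1.73 | −1.60 | −1.41 | −0.82 | 0 |
| $Q^2/P$ | 0 | 0.50 | 0.80 | 0.91 | 0.98 | 1 |

On each interval, bound $I_W$ by its left value and the other two rows by their right values. This gives $Q^2F/P<3.8<4$ everywhere, which proves the inequality in Eq. (7).

### 6.4. Proof of Bound I

For a static profile with Fourier transform $\tilde h(\mathbf q)$, we have $Q=|\mathbf q|$ and $\nu=2Eq_z$, with $z$ chosen so that $\nu>0$ for $q_z>0$. At second order in $h$,

$$
\sigma_X=\int_{q_z>0}\frac{d^3q}{(2\pi)^3}|\tilde h|^2\,\frac{q_z\Phi_X}{\nu},\qquad
U=\int_{q_z>0}\frac{d^3q}{(2\pi)^3}|\tilde h|^2(Q^2+m_H^2).\tag{16}
$$

It suffices to bound $Q\Phi_X/[\nu(Q^2+m_H^2)]$.

Let $a=s-4m^2$ and $b=Q^2+4m^2$, so that $\nu=a+b\ge2\sqrt{ab}$. We have $L=2\,{\rm arcsinh}(\sqrt a/2m)\le\sqrt a/m$, and hence $D\le2a^{3/2}/3m$. The polynomial in Eq. (3) is at most $b^2$. It follows that

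$$
\frac{\Phi_W}\nu\le\frac{2\alpha}{v^2}\left[2+\frac{\sqrt b}{12m_W}\right],\qquad
\frac{\Phi_f}\nu\le\frac{\alpha N_ce_f^2m_f}{v^2\sqrt b}.
$$

For the $W$ use $2m_HQ\le Q^2+m_H^2$ and $Q\sqrt b\le Q^2+2m_W^2\le Q^2+m_H^2$. For the fermions use $Q\le\sqrt b$. Since $\sum_fN_ce_f^2m_f<240$ GeV,

$$
\frac{\sigma_{\rm abs}}U\le\frac\alpha{v^2}\left[\frac2{m_H}+\frac1{6m_W}+\frac{240\ {\rm GeV}}{m_H^2}\right]<\frac{3\alpha}{m_Wv^2}.
$$

### 6.5. Proof of Bound II

In this section $m=m_W$, and unmarked integrals are over $d^3x$.

**The background.** Replacing $\eta$ by $\min(|\eta|,1)$ does not increase $\mathcal E$. Together with the maximum principle, this gives $0<\eta\le1$. Outside the source, $1-\eta$ decays exponentially. The field equation is

$$
\frac{\nabla^2\eta}{\eta}=\frac yv\rho-\frac{m_H^2}2(1-\eta^2).
$$

Define $G=\int|\nabla\ln\eta|^2$ and $A=\int(1-\eta)^2$. Integrating the field equation gives $G+\frac12m_H^2\int(1-\eta^2)=y/v$. Since $2m^2<m_H^2$ and $(1-\eta)^2\le1-\eta^2$,

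$$
G+m^2A\le y/v .\tag{17}
$$

**The high-energy cross section.** The $W$ field obeys

$$
\partial^\mu F_{\mu\nu}+m^2\eta^2Y_\nu=0,\qquad F_{\mu\nu}=\partial_\mu Y_\nu-\partial_\nu Y_\mu .\tag{18}
$$

Let $Y_r\propto e^{-i\omega_rt}$ be its exact positive-frequency modes, each normalised to one quantum. Sums over $r$ include the continuum and any bound states.

As $E\to\infty$, a particle carrying a finite fraction of $E$ acquires a phase $O(1/E)$ in the background. The production amplitude for two such particles is therefore first order in the shift of their masses, and its contribution to $\sigma$ vanishes as $(\ln E)/E$. The vertex for one fast and one slow fermion is $O(\sqrt E)$, which contributes $O(1/E)$.

What remains is one fast $W$, described by a plane wave, and one slow $W$ in an exact mode. The vertex (13) becomes $2En^\rho+O(E^0)$, where $n=(1,0,0,1)$, and the fast $W$ keeps the photon helicity. Let $\boldsymbol\kappa$ be the transverse momentum it gives up. Its longitudinal momentum is $E-\omega_r+O(1/E)$. The factor $(2E)^2$ cancels against the flux and phase space, and the two charge assignments give

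$$
\sigma_\infty=2e^2\int\frac{d^2\kappa}{(2\pi)^2}\sum_r\left|\int_{t=z}e^{-i\boldsymbol\kappa\cdot\mathbf x}\,n\cdot Y_r\right|^2 .
$$

The integral is a Fourier component at four-momentum $(\omega_r,\boldsymbol\kappa,\omega_r)$. This momentum has square $-\kappa^2$ and is orthogonal to $n$. Contracting Eq. (18) with $n$ therefore gives

$$
\sigma_\infty=8\pi\alpha\,m^4\int\frac{d^2\kappa}{(2\pi)^2}\frac{\sum_r|T_{\boldsymbol\kappa}[Y_r]|^2}{(\kappa^2+m^2)^2},\qquad
T_{\boldsymbol\kappa}[Y]=\int_{t=z}e^{-i\boldsymbol\kappa\cdot\mathbf x}(1-\eta^2)\,n\cdot Y .\tag{19}
$$

No expansion in $1-\eta$ has been made. For weak fields, Eq. (19) reduces to $(4\alpha/v^2)\int_{q_z>0}q_z|\tilde h|^2d^3q/(2\pi)^3$. This agrees with the limit of Eqs. (3) and (16).

**An energy inequality.** Use coordinates $(u,z,x^1,x^2)$ with $u=t-z$. Then $\partial_u=\partial_t$, $\partial_z=n\cdot\partial$ and $Y_z=n\cdot Y$. Write $\mathbf Y=(Y_1,Y_2,Y_z)$, and let $i=1,2$.

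Let $\mathcal H$ be the conserved energy of a solution of Eq. (18), extended to complex solutions as a Hermitian form. The energy in the half-space $z<t$ lies between 0 and $\mathcal H$. Its rate of increase is the integral of $T^{00}-T^{03}$ over the boundary. Integrating over time,

$$
\int_{u=0}\Big[|F_{uz}|^2+|F_{12}|^2+\sum_i|F_{zi}|^2+m^2\eta^2|\mathbf Y|^2\Big]\le2\mathcal H .\tag{20}
$$

We now express $T_{\boldsymbol\kappa}[Y]$ and $T_{\boldsymbol\kappa}[\partial_tY]$ through the quantities in Eq. (20). Boundary terms vanish because $1-\eta$ decays exponentially.

**First estimate.** Write $e^{-i\boldsymbol\kappa\cdot\mathbf x}=(i\kappa_i/\kappa^2)\,\partial_ie^{-i\boldsymbol\kappa\cdot\mathbf x}$ and integrate by parts. Substitute $\partial_iY_z=\partial_zY_i-F_{zi}$ and integrate by parts in $z$. The result is

$$
T_{\boldsymbol\kappa}[Y]=\frac{i\kappa_i}{\kappa^2}\int e^{-i\boldsymbol\kappa\cdot\mathbf x}\left[2(\partial_i\eta)\,\eta Y_z-2(\partial_z\eta)\,\eta Y_i+(1-\eta^2)F_{zi}\right].
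$$

The Cauchy–Schwarz inequality and Eq. (20) give $|T_{\boldsymbol\kappa}[Y]|^2\le2\mathcal HC_-$, with

$$
C_-=\frac1{m^2\kappa^2}\int\left[4|\nabla\eta|^2+m^2(1-\eta^2)^2\right]\le\frac{8U}{v^2m^2\kappa^2}.\tag{21}
$$

**Second estimate.** Equation (18) implies $\partial_\mu(\eta^2Y^\mu)=0$, where $Y^u=Y_z$, $Y^z=Y_u-Y_z$ and $Y^i=-Y_i$. Using $\partial_uY_z=F_{uz}+\partial_zY_u$, this constraint becomes

$$
2\eta\,\partial_z(\eta Y_u)=\nabla\cdot(\eta^2\mathbf Y)-\eta^2F_{uz}.
$$

Two integrations by parts along $z$ give

$$
\int dz\,(1-\eta^2)\,\partial_zY_u=2\int dz\,(1-\eta)\,\partial_z(\eta Y_u).
$$

Insert these relations into $T_{\boldsymbol\kappa}[\partial_tY]$ and integrate the divergence by parts:

$$
T_{\boldsymbol\kappa}[\partial_tY]=\int e^{-i\boldsymbol\kappa\cdot\mathbf x}\left[(1-\eta)F_{uz}+\eta\mathbf Y\cdot\big(\nabla\ln\eta+i\boldsymbol\kappa(1-\eta)\big)\right].
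$$

Hence $|T_{\boldsymbol\kappa}[\partial_tY]|^2\le2\mathcal HC_+$, and by Eq. (17),

$$
C_+=\frac{G+(\kappa^2+m^2)A}{m^2}\le\frac{\kappa^2+m^2}{m^4}\,\frac yv .\tag{22}
$$

**Summing over modes.** Define $S_r=|T_{\boldsymbol\kappa}[Y_r]|^2+|T_{-\boldsymbol\kappa}[Y_r]|^2$. A solution $Y=\sum_r(a_rY_r+b_rY_r^*)$ has $2\mathcal H=\sum_r\omega_r(|a_r|^2+|b_r|^2)$. Choose

$$
a_r=T_{\boldsymbol\kappa}[Y_r]^*/\omega_r,\qquad b_r=T_{-\boldsymbol\kappa}[Y_r]/\omega_r
$$

on a bounded set of modes, and zero elsewhere. Then $T_{\boldsymbol\kappa}[Y]$ and $2\mathcal H$ both equal $\sum S_r/\omega_r$ over that set. The first estimate shows that this sum is at most $C_-$, however large the set. The same argument applies to $T_{\boldsymbol\kappa}[\partial_tY]$. Therefore

$$
\sum_r\frac{S_r}{\omega_r}\le C_-,\qquad\sum_r\omega_rS_r\le C_+,\qquad\text{and so}\qquad\sum_rS_r\le\sqrt{C_+C_-}.
$$

Finally, symmetrise Eq. (19) in $\boldsymbol\kappa$ and insert Eqs. (21) and (22):

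$$
\sigma_\infty\le2\alpha m\sqrt{\frac{8Uy}{v^3}}\int_0^\infty\frac{d\kappa}{(\kappa^2+m^2)^{3/2}}=\frac{4\alpha}{mv^2}\sqrt{2Uyv}.
$$

With $U\le yv/2$, this is Eq. (10).
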